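\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dens}{dens}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[On the ratios of the orders of reductions]{On the ratios of the orders of reductions of points on abelian varieties and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perucca determined how the orders of several points on an abelian variety or torus can behave modulo $\p$ at finitely many rational primes $\ell$. We treat all $\ell$ at once. Take any number of linear combinations of some given points, with coefficients outside finitely many hyperplanes. Under a connectedness assumption, we prove that their reductions have the same order for a set of primes $\p$ of positive upper density. For almost all combinations we also decide whether a given ratio of orders occurs. On an elliptic curve without complex multiplication, the two-variable Artin conjecture follows, with positive upper density, for all but three directions in any lattice of rank two. On a geometrically simple abelian variety, every point outside a subgroup of bounded rank has maximal order, up to a fixed factor, for a set of primes of positive upper density. We use the Riemann hypothesis for Dedekind zeta functions, a proof of which has recently been announced.
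\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field and $G$ is a $K$-group which is a product of an abelian variety and a torus. For $R\in G(K)$ we write $G_R$ for the Zariski closure of $\Z R$, $G_R^0$ for its identity component and $G_R^1$ for its component through $R$. If $\p$ is a prime of $K$ with residue field $k_\p$, then $\ord(R\bmod\p)$ is the order of $R$ in $G(k_\p)$, and $\ord_\ell(R\bmod\p)$ is the $\ell$-adic valuation of this order.

Let $R=(R_1,\ldots,R_n)$ be a tuple of points and $S$ a finite set of rational primes. Perucca \cite{Per2} proved that the numbers $\ord_\ell(R_i\bmod\p)$, for $\ell\in S$, take prescribed values on a set of primes of positive density exactly when some torsion point of $G_R^1$ has these valuations. Since $S$ is finite, this does not allow one to compare the orders themselves. The basic question is whether
$$\ord(R_1\bmod\p)=\cdots=\ord(R_n\bmod\p)$$
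for many $\p$. For the multiplicative group this is the problem of Schinzel and W\'ojcik \cite{SW}. We show that the torsion points still give the answer, for every $G$, once some exceptional tuples are removed.

We use the Riemann hypothesis for Dedekind zeta functions (GRH) in the form stated in \cite[Theorem 1.1]{Liu}, which builds on work of OpenAI and of Alp\"oge. That paper is a recent preprint, and we have not checked it. The reader may regard our theorems as conditional on GRH. To our knowledge they are new under that hypothesis as well.

For $Q=(Q_1,\ldots,Q_r)\in G^r$ and $m=(m^{(1)},\ldots,m^{(r)})\in\Z^r$, put $mQ=\sum_s m^{(s)}Q_s$.

\begin{thm}\label{main}
Let $Q\in G^r(K)$ and let $T$ be a torsion point of $G_Q^1(\bar K)$. There is a finite union $Z$ of proper linear subspaces of $\Q^r$ with the following property. For every $n$ and all $m_1,\ldots,m_n\in\Z^r\setminus Z$, the set
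$$\Big\{\p:\ \frac{\ord(m_1Q\bmod\p)}{\ord(m_1T)}=\cdots=\frac{\ord(m_nQ\bmod\p)}{\ord(m_nT)}\Big\}$$
has positive upper density.
\end{thm}

If $G_Q$ is connected we may take $T=0$, and then the orders are equal. The set $Z$ does not depend on $n$. Nothing is assumed about the rank, the endomorphisms or the Galois representations. For a prescribed ratio we obtain the analogue of Perucca's criterion.

\begin{thm}\label{ratio}
Let $Q\in G^r(K)$ and let $a_1,\ldots,a_n$ be positive integers. For all $(m_1,\ldots,m_n)\in\Z^{rn}$ outside a set of natural density zero, the following holds. Put $R_i=m_iQ$, $R=(R_1,\ldots,R_n)$ and
$$\Gamma=\{\p:\ \ord(R_1\bmod\p):\cdots:\ord(R_n\bmod\p)=a_1:\cdots:a_n\}.$$
If $G_R^1(\bar K)$ contains a torsion point $(Y_1,\ldots,Y_n)$ with $\ord Y_1:\cdots:\ord Y_n=a_1:\cdots:a_n$, then $\Gamma$ has positive upper density. Otherwise $\Gamma$ is finite.
\end{thm}

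The two-variable Artin problem asks whether one point is a multiple of another modulo a positive proportion of the primes. On an elliptic curve we can count the exceptions.

\begin{thm}\label{elliptic}
Let $E/K$ be an elliptic curve without complex multiplication, and let $\Lambda\subseteq E(K)$ be a free subgroup of rank two. Let $P_1,\ldots,P_4\in\Lambda$ be pairwise linearly independent. Then the primes $\p$ for which some $(P_i\bmod\p)$ generates $(\Lambda\bmod\p)$ have positive lower density.

Hence every $P\in\Lambda$ outside at most three subgroups of rank one generates $(\Lambda\bmod\p)$ for a set of primes of positive upper density.
\end{thm}

Finally we compare the order of a point with the largest value it could take, namely the exponent $e_\p(G)$ of $G(k_\p)$.

\begin{thm}\label{maximal}
Let $A/K$ be a geometrically simple abelian variety of dimension $g$. There are an integer $t\geq1$ and a subgroup $Z\subseteq A(K)$ of rank at most $7200g^9$ such that, for every $R\in A(K)\setminus Z$, the set
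$$\{\p:\ e_\p(A)\text{ divides }t\cdot\ord(R\bmod\p)\}$$
has positive upper density. One may take $t=1$ if for every $y$ there are infinitely many $\p$ for which $\#A(k_\p)$ has no prime factor $\ell\leq y$.
\end{thm}

The last condition holds, for instance, if the adelic Galois image is $\mathrm{GSp}_{2g}(\hat\Z)$. The bound for the rank does not depend on $K$, while $A(\bar K)$ has infinite rank \cite{FJ}. So every such $A$ has, over a finite extension, points to which the theorem applies.

For the multiplicative group these questions are settled under GRH by the method of Hooley \cite{Hooley}, see \cite{Stephens,PS,Jar,JP}. Gupta and Murty \cite{GM2} extended the method to elliptic curves with complex multiplication. Without complex multiplication, GRH does not control the large prime factors of $\#E(k_\p)$. For this reason the conjecture of Lang and Trotter on primitive points \cite{LT} is open, and the results of \cite{GM2,AGM} for such curves concern groups of large rank. Our theorems concern individual points, and the first three already apply in rank two.

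We do not prove the conjecture of Lang and Trotter. Our exceptional sets are not effective, and for an individual point we obtain in general only upper density (but see Example~\ref{example}).

The proofs divide the primes $\ell$ into three ranges, for $\p$ of norm at most $x$. Bounded $\ell$ are handled by Perucca's theorem. Up to a small power of $x$ we use GRH, together with the description of the $\ell$-part of a reduction that underlies \cite{JR,LP}. There remain boundedly many $\ell$ for each $\p$, and each of them affects only one hyperplane of coefficients. The idea of playing a few large prime factors against several elements is due to Gupta and Murty \cite{GM1} and Heath-Brown \cite{HB}, who applied it to shifted primes produced by a sieve. For Theorem~\ref{maximal} we also bound the rank of the group affected by one large $\ell$. This is done with a version of Gallagher's larger sieve \cite{Gal}, based on an interpolation determinant in the style of Laurent \cite{Laurent}.

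\section{Preliminaries}\label{prelim}

The group $G_R^0$ is again a product of an abelian variety and a torus, and $G_R^1$ contains a torsion point \cite[Proposition 5 and Lemma 1]{Per1}. We tacitly discard the finitely many primes of bad reduction for the groups, points and homomorphisms under consideration. For a set $U$ of primes, $U(x)$ is the set of its elements of norm at most $x$. Upper and lower densities refer to $\#U(x)/\Li(x)$.

In this section and the next, $H\neq0$ is a product of an abelian variety and a torus over $K$, and $Q\in H(K)$ generates a Zariski dense subgroup. We write $K(N^{-1}Q)$ for the field generated by all points $Y$ with $NY=Q$. It contains $K(H[N])$, and it is unramified at the good primes not dividing $N$. We quote three results.

\begin{description}
\item[(A)] The index of $\Gal(K(N^{-1}Q)/K(H[N]))$ in $H[N]$ is bounded independently of $N$ (Ribet \cite{Ribet}, Bertrand \cite{Bertrand}).
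\item[(B)] For an abelian variety $A/K$ there is $c\geq1$ such that, for every $\lambda\in\hat\Z^\times$, some element of $\Gal(\bar K/K)$ acts on the torsion of $A$ as $\lambda^c$ (Serre, see \cite[Th\'eor\`eme 3]{Win}).
\item[(C)] Let $L/F$ be a Galois extension of number fields, put $n_L=[L:\Q]$, and let $\mathcal P$ be the set of rational primes ramified in $L$. Let $C\subseteq\Gal(L/F)$ be stable under conjugation, of relative size $\delta$. By GRH, the number of primes of $F$ of norm at most $x$ with Frobenius in $C$ is
$$\delta\Li(x)+O\Big(\delta\, n_L\sqrt x\,\Big(\log x+\sum_{p\in\mathcal P}\log(pn_L)\Big)\Big),$$
with an absolute constant. This is the theorem of Lagarias and Odlyzko combined with the usual bound for the discriminant, see \cite[\S1 and Th\'eor\`eme 4]{Serre81}.
\end{description}

Choose a compatible system of $\ell$-power division points of $Q$. This identifies the set of all such systems with the Tate module $T_\ell H$. An element $\sigma\in\Gal(\bar K/K)$ then acts on it by an affine map $v\mapsto\sigma v+\kappa_\ell(\sigma)$. Put
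$$M_\ell(H,\sigma)=T_\ell H/(\sigma-1)T_\ell H.$$

\begin{lem}\label{frob}
Let $\sigma$ be a Frobenius element at $\p\nmid\ell$. The $\ell$-part of $H(k_\p)$ is isomorphic to $M_\ell(H,\sigma)$, and the $\ell$-part of $(Q\bmod\p)$ corresponds to the class of $\kappa_\ell(\sigma)$.

For any $\sigma$ with $\ell^k\nmid\det(\sigma-1\,|\,T_\ell H)$, the pair formed by $M_\ell(H,\sigma)$ and the class of $\kappa_\ell(\sigma)$ is determined up to isomorphism by the conjugacy class of $\sigma$ in $\Gal(K(\ell^{-k}Q)/K)$.
\end{lem}

\begin{proof}
By Lang's theorem, the Kummer map is an isomorphism from $H(k_\p)/\ell^jH(k_\p)$ to $H^1(k_\p,H[\ell^j])=H[\ell^j]/(\sigma-1)H[\ell^j]$. Passing to the limit gives the first assertion. In the second, $M_\ell(H,\sigma)$ is killed by $\ell^k$. Hence it equals $H[\ell^k]/(\sigma-1)H[\ell^k]$, and the class in question is that of $\sigma Y-Y$ for any $Y$ with $\ell^kY=Q$.
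\end{proof}

Let $K_\ell=\bigcup_kK(\ell^{-k}Q)$, and let $N_\ell\subseteq\Gal(\bar K/K)$ be the subgroup fixing $K_{\ell'}$ for all $\ell'\neq\ell$. For a scalar $\lambda$, let $w(\lambda)$ act on a Tate module as $\lambda$ on the abelian part and as $\lambda^2$ on the toric part. Homomorphisms respect the two parts, so they commute with $w(\lambda)$.

\begin{lem}\label{indep}
There is $c\geq1$ such that, for $\ell\nmid c$, every map $v\mapsto w(\lambda^c)v+u$ with $\lambda\in\Z_\ell^\times$ and $u\in T_\ell H$ is induced by an element of $N_\ell$.
\end{lem}

\begin{proof}
There is $c_1$ such that $w(\lambda^{c_1})$ lies in the Galois image on $TH=\prod_\ell T_\ell H$ for every $\lambda\in\hat\Z^\times$. To see this, pass to a field splitting the torus. If the abelian part is not zero, apply (B): by the Weil pairing, an element acting on the abelian part as $\lambda^{c_1}$ has cyclotomic character $\lambda^{2c_1}$. If the abelian part is zero, use that the cyclotomic character has open image.

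On the subgroup fixing all torsion points of $H$, the map $\kappa=(\kappa_\ell)_\ell$ is a homomorphism. By (A) and compactness, its image $W$ has finite index $c_2$ in $TH$. If $\ell\nmid c_2$ then $T_\ell H\subseteq c_2TH\subseteq W$, so $N_\ell$ induces every translation of $T_\ell H$.

Now view $\lambda\in\Z_\ell^\times$ in $\hat\Z^\times$, with the other components equal to $1$, and let $\sigma$ act on $TH$ as $w(\lambda^{c_1})$. For $\ell'\neq\ell$, the element $\sigma^{c_2}$ acts on $T_{\ell'}H$ as the translation by $c_2\kappa_{\ell'}(\sigma)$. These vectors form an element of $c_2TH\subseteq W$. Correcting $\sigma^{c_2}$ by it, we get an element of $N_\ell$ with linear part $w(\lambda^{c_1c_2})$. Take $c=c_1c_2$.
\end{proof}

\section{On the small prime factors of the order}

Let $\varphi:H\to B$ be a surjective $K$-homomorphism onto a non-zero product of an abelian variety and a torus, and put $P=\varphi(Q)$. We say that $\p$ is \emph{$\ell$-deficient} for $P$ if
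$$\ord_\ell(P\bmod\p)<v_\ell(e_\p(B)).$$

Put $d=2\dim B$. Let $C_\ell$ be the set of $\sigma\in\Gal(\bar K/K)$ satisfying one of the following conditions:
\begin{itemize}
\item $\ell^{2d}$ divides $\det(\sigma-1\,|\,T_\ell B)$;
\item $M_\ell(B,\sigma)$ is finite, and the order of $\varphi\kappa_\ell(\sigma)$ in this group is smaller than its exponent.
\end{itemize}
By Lemma~\ref{frob} for $B$ and $P$, the set $C_\ell$ is the preimage of a union of conjugacy classes of $\Gal(K(\ell^{-2d}P)/K)$. It contains the Frobenius elements of all $\ell$-deficient primes $\p\nmid\ell$.

\begin{lem}\label{local}
There is $c'$ such that, for all large $\ell$, the set $C_\ell$ has relative Haar measure at most $c'/\ell^2$ in every coset of $N_\ell$.
\end{lem}

\begin{proof}
Let $c$ be as in Lemma~\ref{indep}. We may assume that $\ell\nmid2c$ and that $\varphi(T_\ell H)=T_\ell B$. By that lemma, the image of a coset of $N_\ell$ in the affine group of $T_\ell H$ is a union of cosets of the form
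$$\{v\mapsto w(\lambda^c)\sigma v+u:\ \lambda\in\Z_\ell^\times,\ u\in T_\ell H\}.$$
So we fix $\sigma$ and choose $\lambda$ and $u$ uniformly and independently.

The polynomial $f(X)=\det(w(X)\sigma-1\,|\,T_\ell B)$ has degree $d$, and its leading coefficient is a unit. The $c$-th power map is at most $c$-to-one on $(\Z/\ell^j\Z)^\times$. Hence $\ell$ divides $f(\lambda^c)$ with probability at most $cd/(\ell-1)$. If $\ell^{2d}$ divides $f(\lambda^c)$, then $|\lambda^c-\alpha|_\ell\leq\ell^{-2}$ for some root $\alpha$ of $f$. This confines $\lambda^c$ to $d$ classes modulo $\ell^2$. So the first condition defining $C_\ell$ has probability at most $cd/(\ell(\ell-1))$.

The second condition requires the cokernel to be finite and non-zero, so $\ell\mid f(\lambda^c)$. In a non-zero finite abelian $\ell$-group, the elements of non-maximal order form a proper subgroup. Since $\varphi(u)$ is uniformly distributed in $T_\ell B$, its class lies in that subgroup with probability at most $1/\ell$. So the second condition also has probability at most $cd/(\ell(\ell-1))$.
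\end{proof}

Let $y$ be a positive integer, and let $F/K$ be a finite Galois extension inside the compositum of the $K_\ell$ with $\ell\leq y$. Fix a conjugacy class of $\Gal(F/K)$. The primes of residue characteristic greater than $y$ with Frobenius in this class form what we call a \emph{class of level $y$}. Its density is positive but may be very small, so we need an estimate relative to it.

\begin{prop}\label{middle}
Let $g\geq\dim B$ and $\theta=1/(60g^3)$. For all large $y$ and every class $U$ of level $y$,
$$\limsup_{x\to\infty}\frac{\#\{\p\in U(x):\ \p\text{ is $\ell$-deficient for $P$ for some }y<\ell\leq x^\theta\}}{\#U(x)}\leq\frac{c'}{y}.$$
\end{prop}

\begin{proof}
We may ignore the $O(x^\theta)$ primes $\p$ lying over some $\ell\leq x^\theta$. Fix $y'>y$.

For $\ell>y$, the subset of $\Gal(\bar K/K)$ defining $U$ is a union of cosets of $N_\ell$. By Lemma~\ref{local} and the Chebotarev theorem, the primes of $U$ with Frobenius in $C_\ell$ have density at most $c'\ell^{-2}\dens(U)$. So the range $y<\ell\leq y'$ contributes at most $c'/y$ to the upper limit.

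The rank of $T_\ell B$ is at most $2g$, and $2d\leq4g$. Hence
$$[K(\ell^{-2d}P):K]\leq\ell^{4g(4g^2+2g)}\leq\ell^{24g^3}.$$
By (C) and Lemma~\ref{local}, the number of primes of norm at most $x$ with Frobenius in $C_\ell$ for some $y'<\ell\leq x^\theta$ is at most
$$\sum_{y'<\ell\leq x^\theta}\Big(\frac{c'}{\ell^2}\Li(x)+O\big(\ell^{24g^3}\sqrt x\log x\big)\Big)\leq\frac{c'}{y'}\Li(x)+O(x^{11/12}\log x).$$
This range contributes at most $c'/(y'\dens(U))$. Now let $y'$ tend to infinity.
\end{proof}

\begin{lem}\label{class}
For every $y$ there is a class $U_y$ of level $y$ such that, for $\p\in U_y$, the order of $(Q\bmod\p)$ has no prime factor $\ell\leq y$.
\end{lem}

\begin{proof}
Since $H$ is connected, Perucca's theorem \cite[Main Theorem]{Per1} gives infinitely many primes with this property. Choose one, $\p_0$, of residue characteristic greater than $y$. Choose $k$ with $\ell^k\nmid\#H(k_{\p_0})$ for all $\ell\leq y$. By Lemma~\ref{frob}, we may take the class of $\p_0$ in the compositum of the fields $K(\ell^{-k}Q)$ with $\ell\leq y$.
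\end{proof}

\section{On the positivity of the upper density}

Theorems~\ref{main} and~\ref{ratio} will follow from the next statement. Note that for $Q\in G^r(K)$, the order of $(Q\bmod\p)$ is the exponent of the group generated by the points $(Q_s\bmod\p)$.

\begin{thm}\label{core}
Let $Q\in G^r(K)$ and suppose that $G_Q$ is connected. There is a finite union $Z$ of proper subspaces of $\Q^r$ such that, for all $n,N\geq1$ and all $m_1,\ldots,m_n\in\Z^r\setminus Z$, the following set has positive upper density:
$$\{\p:\ \ord(m_iQ\bmod\p)=\ord(Q\bmod\p)\text{ for all $i$, and this order is coprime to }N\}.$$
\end{thm}

\begin{proof}
Put $H=G_Q$. We may assume that $H\neq0$. Let $g=\dim G$ and $\theta=1/(60g^3)$, and fix classes $U_y$ as in Lemma~\ref{class}.

\textit{First step: the primes $\ell\leq x^\theta$.}
Choose a $K$-isogeny $\pi=(\pi_j):G\to\prod_jB_j$, where each $B_j$ is a $K$-simple abelian variety or torus. Each $m\in\Z^r$ defines homomorphisms $\pi_j\circ m:H\to B_j$, which are zero or surjective. Let $J$ be the set of $j$ for which $\pi_j\circ m\neq0$ for some $m$. For $j\in J$, the vectors $m$ with $\pi_j\circ m=0$ lie in a proper subspace of $\Q^r$. Call $Z_0$ the union of these subspaces.

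For $\ell\nmid\deg\pi$ we have
$$\ord_\ell(mQ\bmod\p)=\max_{j\in J}\ord_\ell(\pi_j(mQ)\bmod\p),\qquad\ord_\ell(Q\bmod\p)\leq\max_{j\in J}v_\ell(e_\p(B_j)).$$
So if $m\notin Z_0$ and
\begin{equation}\label{drop}
\ord_\ell(mQ\bmod\p)<\ord_\ell(Q\bmod\p),
\end{equation}
then $\p$ is $\ell$-deficient for $\pi_j(mQ)$ for some $j\in J$. Apply Proposition~\ref{middle}. If $y$ is large in terms of $m$, the proportion of $\p\in U_y(x)$ satisfying \eqref{drop} for some $y<\ell\leq x^\theta$ has upper limit $O_m(1/y)$ as $x\to\infty$. For $\ell\leq y$, the inequality \eqref{drop} is impossible on $U_y$.

\textit{Second step: the primes $\ell>x^\theta$.}
If $\p$ has norm at most $x$, then $\#G(k_\p)\leq(4x)^g$. So for large $x$ the set
$$\mathcal L(\p,x)=\{\ell>x^\theta:\ \ell\mid\ord(Q\bmod\p)\}$$
has at most $g/\theta=60g^4$ elements. For $\ell\in\mathcal L(\p,x)$, let $V(\p,\ell)$ be the set of $m\in\Z^r$ satisfying \eqref{drop}. It is a subgroup containing $\ell\Z^r$. It is a proper subgroup, because it omits one of the standard basis vectors.

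Let $\Omega$ be the set of all subsets of $\Z^r$. With the product topology it is compact and metrizable. Define a measure on $\Omega$, of total mass at most $60g^4$, as a sum of point masses:
$$\mu_{y,x}=\frac1{\#U_y(x)}\sum_{\p\in U_y(x)}\ \sum_{\ell\in\mathcal L(\p,x)}\delta_{V(\p,\ell)}.$$
For each $y$, choose a sequence of values of $x$ tending to infinity along which $\mu_{y,x}$ has a weak limit $\mu_y$. Then choose a sequence of values of $y$ tending to infinity along which $\mu_y$ has a weak limit $\mu$. In both limits, the measure of every open and closed set converges.

\textit{Third step: $\mu$ is carried by a countable set.}
For a finite set $\Phi\subseteq\Z^r$, let $\Omega_\Phi$ be the set of $V\in\Omega$ for which the $\Q$-span $W$ of $V\cap\Phi$ satisfies $W\neq\Q^r$ and $W\cap\Phi\subseteq V$. This set is open and closed.

If $\ell$ is large in terms of $\Phi$, every subset of $\Phi$ has the same rank over $\F_\ell$ as over $\Q$. Since $V(\p,\ell)$ is the preimage of a proper subspace of $\F_\ell^r$, it then belongs to $\Omega_\Phi$. Thus $\mu_{y,x}$ is carried by $\Omega_\Phi$ for large $x$, and so are $\mu_y$ and $\mu$.

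There are countably many $\Phi$, so $\mu$ is carried by $\bigcap_\Phi\Omega_\Phi$. The elements of this intersection have the form $W\cap\Z^r$ with $W$ a proper subspace of $\Q^r$, and there are countably many of them. As $\mu$ is finite, there are proper subspaces $W_1,\ldots,W_k$ such that
$$\mu\big(\Omega\setminus\{W_1\cap\Z^r,\ldots,W_k\cap\Z^r\}\big)<\tfrac12.$$
We put $Z=Z_0\cup W_1\cup\cdots\cup W_k$.

\textit{Fourth step.}
Let $m_1,\ldots,m_n\notin Z$. The set $\Omega'=\{V:\ m_i\in V\text{ for some }i\}$ is open and closed, and $\mu(\Omega')<1/2$. Hence $\mu_y(\Omega')<1/2$ for arbitrarily large $y$. Fix such a $y\geq N$, large enough that the upper limits in the first step for $m_1,\ldots,m_n$ add up to less than $1/4$.

For arbitrarily large $x$ we have $\mu_{y,x}(\Omega')<1/2$. Then fewer than half of the primes in $U_y(x)$ satisfy \eqref{drop} for some $m_i$ and some $\ell>x^\theta$. So at least a quarter of them satisfy \eqref{drop} for no $m_i$ and no $\ell$. These primes belong to the set in the statement, which therefore has upper density at least $\dens(U_y)/4$.
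\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K'=K(T)$ and $Q'=Q-T$. The point $Q'$ lies in $G_Q^0$, and a non-zero multiple of it equals the same multiple of $Q$. Hence $G_{Q'}=G_Q^0$ is connected. Apply Theorem~\ref{core} to $Q'$ over $K'$, with $N=\ord T$. For all but finitely many primes $\mathfrak q$ of the resulting set, $m_iQ'$ and $m_iT$ reduce to points of the coprime orders $\ord(Q'\bmod\mathfrak q)$ and $\ord(m_iT)$. Therefore
$$\ord(m_iQ\bmod\mathfrak q)=\ord(Q'\bmod\mathfrak q)\cdot\ord(m_iT)\qquad\text{for all }i.$$
We may keep only the $\mathfrak q$ of degree one. The primes of $K$ below them have the same norms, and each lies below at most $[K':K]$ of them. So they have positive upper density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
We may assume that $\gcd(a_1,\ldots,a_n)=1$. Write $H=G_Q^0$ and $G_Q^1=X+H$, where $X$ is a torsion point of order $\nu$. Let $f=(m_1,\ldots,m_n):G^r\to G^n$. Then $R=f(Q)$ and $G_R^1=f(X)+f(H)$.

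Suppose that $\Gamma$ is infinite. Take $\p\in\Gamma$ of large residue characteristic $p$, not dividing $\nu a_1\cdots a_n$, and a prime of $\bar K$ above it. The prime-to-$p$ part of the reduction of $Q-X$ lifts to a torsion point $T_0\in H(\bar K)$ of order prime to $p$. The orders of the coordinates of $f(X+T_0)\in G_R^1(\bar K)$ are the prime-to-$p$ parts of the numbers $\ord(R_i\bmod\p)$. So they are proportional to the $a_i$. This proves the last assertion, for all $m_1,\ldots,m_n$.

Now let $Y\in G_R^1(\bar K)$ be a torsion point with $\ord Y_i=ka_i$ for all $i$. We first arrange that $k\mid\nu^2$. Let $Y_{(\ell)}$ and $X_{(\ell)}$ denote the $\ell$-primary parts, put $v=v_\ell(\nu)$, and suppose that $v_\ell(k)>2v$. If $v=0$, replace $Y_{(\ell)}$ by $\ell^{v_\ell(k)}Y_{(\ell)}$. If $v>0$, replace it by
$$f(X_{(\ell)})+\ell^{v_\ell(k)-v-1}Y_{(\ell)}.$$
The second summand lies in $f(H)$, and all its coordinates have order greater than $\ell^v$. In both cases the new point lies in $G_R^1$ and has the same ratio of orders, and now $v_\ell(k)\leq2v$. So we may assume that $Y-f(X)\in f(H)[N]$, where $N=\nu^2a_1\cdots a_n$.

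Fix an embedding $\bar K\subset\mathbb C$, and consider the map
$$f_*:H_1(H(\mathbb C),\Z)\to H_1(G^n(\mathbb C),\Z).$$
The entries of its matrix are linear forms in $\mathbf m=(m_1,\ldots,m_n)$. Let $D(\mathbf m)$ be a minor of the largest size which is not identically zero (take $D=1$ if $H=0$). If $D(\mathbf m)\neq0$, then $D(\mathbf m)$ is a multiple of the index of the image of $f_*$ in its saturation $H_1(f(H)(\mathbb C),\Z)$. Hence $f(H)[N]\subseteq f(H[ND(\mathbf m)])$.

Fix $h\geq1$ and suppose moreover that $\ell^h\nmid D(\mathbf m)$ for all $\ell\mid N$. Taking primary parts, we get $f(H)[N]\subseteq f(H[N^{h+1}])$. Then $Y=f(T)$ for some $T$ in the finite set $X+H[N^{h+1}]$, which does not depend on $\mathbf m$. Apply Theorem~\ref{main} to each point of this set. We find that $\Gamma$ has positive upper density, unless some $m_i$ lies in a finite union of proper subspaces depending on $h$.

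That exception and the zeros of $D$ have density zero. So the tuples $\mathbf m$ for which the theorem fails have upper density at most that of the tuples with $\ell^h\mid D(\mathbf m)$ for some $\ell\mid N$. This tends to zero as $h\to\infty$, because the zeros of $D$ in $\Z_\ell^{rn}$ have measure zero.
\end{proof}

\section{On the number of exceptions for elliptic curves}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Let $Q=(Q_1,Q_2)$ be a basis of $\Lambda$. Since $E$ has no complex multiplication, $Q$ generates a Zariski dense subgroup of $H=E^2$. Let $U=U_y$ be as in Lemma~\ref{class}, with $y$ large. Put $\theta=1/60$ and $z=x^{0.249}$. We ignore the $O(\sqrt x)$ primes of norm at most $x$ whose residue characteristic is at most $\sqrt x+1$. The remaining ones have degree one.

By Serre's open image theorem \cite{Serre72}, for large $\ell$ the subgroup of $\Gal(\bar K/K)$ fixing the prime-to-$\ell$ torsion of $E$ maps onto $\mathrm{GL}_2(\F_\ell)$. It acts by translations on the prime-to-$\ell$ division points of $Q$, so its commutator subgroup lies in $N_\ell$. Therefore
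\begin{equation}\label{sl}
\text{the image of $N_\ell$ in $\mathrm{GL}(E[\ell])$ contains $\mathrm{SL}_2(\F_\ell)$ for all large $\ell$.}
\end{equation}

\textit{First step: cyclicity} (compare \cite{CM}).
If the $\ell$-part of $E(k_\p)$ is not cyclic, then $\p$ splits completely in $K(E[\ell])$ and $\ell\leq\sqrt x+1$. By \eqref{sl}, for $\ell>y$ such primes have relative density $O(\ell^{-3})$ in $U$. By (C), the range $y<\ell\leq x^{1/3}$ accounts for $O(\#U(x)/y)+O_U(x^{5/6}\log x)$ primes of $U(x)$.

For larger $\ell$, write $\#E(k_\p)=p+1-a$. We have $p\equiv1\pmod\ell$ and $p+1\equiv a\pmod{\ell^2}$, so $a\equiv2\pmod\ell$. Since $|a|\leq2\sqrt x$, there are $O(x^{3/2}/\ell^3)$ possible pairs $(a,p)$. The sum over $\ell>x^{1/3}$ is $O(x^{5/6})$. On $U$, the order of $(\Lambda\bmod\p)$ has no prime factor $\ell\leq y$. So this group is cyclic for all but a proportion $O(1/y)+o(1)$ of the primes in $U(x)$.

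\textit{Second step: the primes $y<\ell\leq z$} (compare \cite{GM2}).
Let $P$ be one of the $P_i$. By Proposition~\ref{middle}, a proportion $O(1/y)+o(1)$ of $U(x)$ is $\ell$-deficient for $P$ for some $y<\ell\leq x^\theta$.

Let $x^\theta<\ell\leq z$. The set $\{Y:\ \ell Y=P\}$ is an affine plane over $\F_\ell$. By Serre's theorem and (A), the Galois group acts on it as the full affine group when $x$ is large. So it permutes transitively the $\ell^3-\ell$ non-constant affine functions on the plane. Let $L/K$ be the corresponding extension of degree $\ell^3-\ell$.

Suppose that $\p$ is $\ell$-deficient for $P$, and let $\sigma$ be a Frobenius element at $\p$. Some non-zero homomorphism $E(k_\p)\to\F_\ell$ kills $P$. By Lemma~\ref{frob}, there is a non-zero $\sigma$-invariant linear form on $E[\ell]$ which kills $\sigma Y-Y$ whenever $\ell Y=P$. Then $\sigma$ fixes the $\ell(\ell-1)$ affine functions whose linear part is a non-zero multiple of this form. So at least $\ell(\ell-1)$ primes of $L$ above $\p$ have the same norm as $\p$.

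By (C) for the trivial extension $L/L$, the number of such $\p$ of norm at most $x$ is $O(\Li(x)/\ell^2+\ell\sqrt x\log x)$. The sum over $x^\theta<\ell\leq z$ is $o(\Li(x))$, because $z^2\sqrt x=x^{0.998}$.

\textit{Third step: the primes $\ell>z$.}
In each coset of $\mathrm{SL}_2(\F_\ell)$ in $\mathrm{GL}_2(\F_\ell)$, at least $\ell^2-\ell$ of the $\ell^3-\ell$ matrices have eigenvalue $1$. By \eqref{sl} and (C),
$$\sum_{x^{0.01}<\ell\leq x^{0.02}}\#\{\p\in U(x):\ \ell\mid\#E(k_\p)\}\geq(\log2-o(1))\,\#U(x),$$
since the error terms add up to $O_U(x^{0.6}\log x)$. As $\#E(k_\p)\leq4x$, each $\p$ is counted at most $100$ times when $x$ is large. So for at least $\#U(x)/150$ primes of $U(x)$, the number $\#E(k_\p)$ has a prime factor in this range. For these primes it has at most three prime factors greater than $z$, because $z^4x^{0.01}>4x$.

Fix $y$ so large that, for all large $x$, at least $\#U(x)/300$ of these primes survive the first two steps. Let $\p$ be one of them. For each $\ell>z$ dividing $\ord(Q\bmod\p)$, the points $P\in\Lambda$ with $\ord_\ell(P\bmod\p)<\ord_\ell(Q\bmod\p)$ form a proper subgroup containing $\ell\Lambda$. For large $x$, this subgroup contains at most one of the four $P_i$. So some $P_i$ lies in none of these subgroups. Its order modulo $\p$ is then the exponent of the cyclic group $(\Lambda\bmod\p)$, which it therefore generates.
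\end{proof}

A Galois symmetry can remove the choice among the four points.

\begin{exa}\label{example}
Let $E/\Q$ be an elliptic curve without complex multiplication, in Weierstrass form. Suppose that a rational line meets it in three conjugate points $Q_1,Q_2,Q_3$ of infinite order, which generate a field $K$ with Galois group $S_3$. Their sum is zero and the standard representation of $S_3$ is irreducible. So $\Lambda=\Z Q_1+\Z Q_2$ is Galois stable and free of rank two.

The point $P=Q_1+3Q_2$ has the pairwise independent conjugates $P$, $3Q_1+Q_2$, $-2Q_1-3Q_2$ and $2Q_1-Q_2$. The four sets of primes at which these points generate $(\Lambda\bmod\p)$ are Galois conjugate, so they have the same counting function. By Theorem~\ref{elliptic}, both $Q_1$ and $Q_2$ are multiples of $P$ modulo $\p$ for a set of primes of $K$ of positive lower density.
\end{exa}

\section{On the points of maximal order}

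Let $A$ be a geometrically simple abelian variety of dimension $g$ over $K$, with a fixed projective embedding. We use the following case of the zero estimate \cite[Th\'eor\`eme 2.1]{Phi}.

\begin{description}
\item[(D)] There is a constant $c_A$ with the following property. Let $\Sigma\subseteq A(\bar K)$ be a finite set containing $0$, with $\#\Sigma>c_AD^g$. Then a form of degree $D\geq1$ which vanishes on all sums of $g$ elements of $\Sigma$ vanishes on $A$.
\end{description}

The classical height argument \cite{Matthews,GM2} gives the next lemma with the exponent $1+2/r$. For $g>1$ this is too weak, since $\#A(k_\p)$ has size $(\#k_\p)^g$.

\begin{lem}\label{sieve}
Let $P_1,\ldots,P_r\in A(K)$ be linearly independent over $\Z$. The number of primes $\p$ modulo which they generate a group of order at most $N$ is $O(N^{1/g+2/r})$.
\end{lem}

\begin{proof}
We may assume that $N$ is a positive integer. The Hilbert function of $A$ in degree $D$ is at least $\binom{D+g}{g}$. So for some $D=O(N^{1/g})$ there are monomials $M_1,\ldots,M_{2N}$ of degree $D$ which are linearly independent on $A$. Choose an integer $b=O(N^{1/r})$ with $b^r>c_AD^g$. By (D), no non-zero linear combination of the $M_i$ vanishes at all the points $\sum_sn_sP_s$ with $0\leq n_s\leq gb$. Hence there are $2N$ such points, with coordinate vectors $\xi_1,\ldots,\xi_{2N}$ over $K$, for which
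$$\Delta=\det\big(M_i(\xi_j)\big)\neq0.$$
The logarithmic height of each $\xi_j$ is $O(b^2)$.

For a place $v$ of $K$, put $\Delta_v=|\Delta|_v\prod_j\|\xi_j\|_v^{-D}$, where $\|\cdot\|_v$ is the maximum norm. This number does not depend on the scaling of the $\xi_j$. It is at most $1$ at the finite places and at most $(2N)!$ at the infinite ones.

Let $\p$ be as in the statement, and scale the $\xi_j$ to be primitive at $\p$. Points with the same reduction give columns which are proportional modulo $\p$. So the matrix has rank at most $N$ modulo $\p$, and $\p^N$ divides its determinant. The product formula now gives
$$N\sum_\p\log\#k_\p\ll\log(2N)!+NDb^2,$$
where the sum runs over the primes in the statement. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
\textit{First step: the choice of $t$.}
Let $c$ be as in (B). Choose $\lambda\in\hat\Z^\times$ such that $\lambda_\ell^c\neq1$ for all $\ell$, and $\lambda_\ell^c\not\equiv1\pmod\ell$ for $\ell>c+1$. Put $t=\prod_\ell\ell^{v_\ell(\lambda_\ell^c-1)}$. For $y>c$, let $U$ be the set of primes of residue characteristic greater than $y$ whose Frobenius acts as $\lambda^c$ on $A[t\prod_{\ell\leq y}\ell]$. Then
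\begin{equation}\label{small}
v_\ell(e_\p(A))\leq v_\ell(t)\qquad\text{for all $\p\in U$ and all $\ell\leq y$.}
\end{equation}
Under the last hypothesis of the theorem, take instead $t=1$. For $U$ take the class in $K(A[\prod_{\ell\leq y}\ell])$ of one of the primes given by that hypothesis, of residue characteristic greater than $y$. Then \eqref{small} holds again. In either case, $U$ is a class of level $y$ with respect to any point of infinite order in $A(K)$.

\textit{Second step.}
Call a point exceptional if the set in the statement has density zero. Put $\theta=1/(60g^3)$ and $r=2g^2/\theta=120g^5$. Suppose that there are $n=60g^4r=7200g^9$ linearly independent exceptional points $R_1,\ldots,R_n$.

Each $R_i$ generates a Zariski dense subgroup of $A$. Apply Proposition~\ref{middle} to each of them, with $\varphi$ the identity, and fix a large $y$. For all large $x$, at least half of the primes $\p\in U(x)$ have both of the following properties for every $i$:
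\begin{itemize}
\item $e_\p(A)$ does not divide $t\cdot\ord(R_i\bmod\p)$;
\item $\p$ is not $\ell$-deficient for $R_i$ for any $y<\ell\leq x^\theta$.
\end{itemize}
By \eqref{small}, for each $i$ such a prime is $\ell$-deficient for $R_i$ for some $\ell>x^\theta$. At most $60g^4$ primes $\ell>x^\theta$ divide $\#A(k_\p)$, so one of them serves for $r$ of the points. The reductions of these $r$ points are killed by $e_\p(A)/\ell$. Hence they lie in a subgroup of index at least $\ell$, which has order at most $4^gx^{g-\theta}$.

Apply Lemma~\ref{sieve} to each subset of $r$ of the $R_i$. We get $\#U(x)=O(x^\gamma)$, where
$$\gamma=(g-\theta)\Big(\frac1g+\frac2r\Big)=\Big(1-\frac\theta g\Big)\Big(1+\frac\theta g\Big)<1.$$
This is impossible, because $U$ has positive density. So the exceptional points generate a subgroup $Z$ of rank less than $7200g^9$.
\end{proof}

\end{document}
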